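\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{mathtools,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{question}[theorem]{Question}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{mainthm}{Main Theorem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\DeclareMathOperator{\CP}{CP}
\DeclareMathOperator{\LCP}{LCP}
\DeclareMathOperator{\cp}{cp}
\DeclareMathOperator{\lcp}{lcp}
\DeclareMathOperator{\cf}{cf}
\DeclareMathOperator{\Add}{Add}
\DeclareMathOperator{\Ult}{Ult}
\DeclareMathOperator{\dom}{dom}
\newcommand{\power}{\mathcal{P}}
\newcommand{\rest}{\mathbin{\upharpoonright}}
\newcommand{\bA}{\mathbb{A}}
\newcommand{\bB}{\mathbb{B}}
\newcommand{\bC}{\mathbb{C}}
\newcommand{\bD}{\mathbb{D}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\bQ}{\mathbb{Q}}
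\newcommand{\bR}{\mathbb{R}}
\newcommand{\bS}{\mathbb{S}}
\newcommand{\bT}{\mathbb{T}}
\newcommand{\Ptail}{\bP_{\mathrm{tail}}}
\newcommand{\Gtail}{G_{\mathrm{tail}}}

\begin{document}
\title{Capturing thresholds at the least measurable cardinal}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\cp(\kappa)$ and $\lcp(\kappa)$ be the first cardinals at which the capturing property and the local capturing property of $\kappa$ fail. The least measurable cardinal satisfies $\kappa<\cp(\kappa)\leq\cf(2^\kappa)$ and $\cp(\kappa)\leq\lcp(\kappa)\leq 2^\kappa$. Starting from an $H_\lambda$-strong cardinal, we force $2^\kappa=\lambda$ together with any regular values of the two thresholds that obey these inequalities. The hypothesis is optimal whenever $\cp(\kappa)>\kappa^+$. We also show that $\LCP(\kappa,\kappa^+)$ cannot always be forced over a model of GCH and $o(\kappa)=\kappa^{++}$. These results settle four questions of Habi\v{c} and Honz\'{\i}k.
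\end{abstract}
\keywords{Capturing property, local capturing property, least measurable cardinal, core model}
\subjclass[2020]{03E55, 03E35, 03E45}
\maketitle

\section{Introduction}

An ultrapower by a normal measure on $\kappa$ contains every subset of $\kappa$ and omits the measure. When $2^\kappa$ is large there is a lot of room between these two facts, and one can ask how long the ultrapower stays correct about powersets. Habi\v{c} and Honz\'{\i}k~\cite{HH} introduced two principles that measure this.

\begin{definition}
A normal measure $U$ on $\kappa$ \emph{captures} a set $x$ if $x\in\Ult(V,U)$. The principle $\LCP(\kappa,\theta)$ says that each subset of $\theta$ is captured by some normal measure on $\kappa$. The principle $\CP(\kappa,\theta)$ says that one normal measure on $\kappa$ captures all of them. For measurable $\kappa$, let $\lcp(\kappa)$ and $\cp(\kappa)$ be the least cardinals $\theta$ for which these respective principles fail.
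\end{definition}

Cummings~\cite{Cu93} proved that $\CP(\kappa,\kappa^+)$ is equiconsistent with a $(\kappa+2)$-strong cardinal. Habi\v{c} and Honz\'{\i}k obtained it at the least measurable cardinal, and extended this to larger values of $2^\kappa$. Call $\kappa$ \emph{$H_\lambda$-strong} if it is the critical point of some $j\colon V\to M$ with $H_\lambda\subseteq M$ and $j(\kappa)>\lambda$.\footnote{The last requirement is not made in~\cite{HH}. If $\cf(\lambda)>\kappa$, Kunen's inconsistency theorem shows that a finite iterate of $j$ satisfies it.}

\begin{theorem}[Habi\v{c}--Honz\'{\i}k]\label{thm:HH}
Assume GCH and let $\kappa$ be $H_\lambda$-strong, where $\lambda\geq\kappa^{++}$ is regular and is not the successor of a cardinal of cofinality below $\kappa$. In some forcing extension $\kappa$ is the least measurable cardinal, $2^\kappa=\lambda$, and one normal measure on $\kappa$ captures all bounded subsets of $\lambda$.
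\end{theorem}

In this model $\cp(\kappa)=\lcp(\kappa)=2^\kappa$. By forcing over the core model they realized one other pattern, namely $\cp(\kappa)=\lcp(\kappa)=\kappa^{++}$ with $2^\kappa=\kappa^{+3}$. Cummings observed (see~\cite{HH}) that $\CP(\kappa,\kappa^+)$ also holds at the only measurable cardinal of a model of Friedman and Magidor~\cite{FM}. Ben-Neria and Kaplan~\cite{BNK} have since refined that construction so as to control all ultrafilters. In both of these models $2^\kappa=\kappa^{++}$.

We will see in Section~\ref{sec:limits} that the least measurable cardinal always satisfies
\begin{equation}\label{eq:limits}
\kappa<\cp(\kappa)\leq\cf(2^\kappa)\qquad\text{and}\qquad\cp(\kappa)\leq\lcp(\kappa)\leq 2^\kappa .
\end{equation}
Our first result, proved in Section~\ref{sec:forcing}, shows that there are no further restrictions on regular thresholds.

\begin{mainthm}\label{main:forcing}
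Assume GCH and let $\kappa$ be $H_\lambda$-strong, where $\lambda>\kappa^+$ is a cardinal and $\cf(\lambda)>\kappa$. Let $\mu$ and $\nu$ be cardinals with
\[\kappa<\mu\leq\cf(\lambda)\qquad\text{and}\qquad\mu\leq\nu\leq\lambda,\]
where $\mu$ is regular and $\nu$ is either regular or equal to $\lambda$. There is a cofinality-preserving forcing extension in which $\kappa$ is the least measurable cardinal and
\[2^\kappa=\lambda,\qquad\cp(\kappa)=\mu,\qquad\lcp(\kappa)=\nu .\]
In this extension a single normal measure captures all bounded subsets of $\mu$.
\end{mainthm}

Habi\v{c} and Honz\'{\i}k asked whether Theorem~\ref{thm:HH} holds for every $\lambda$ of cofinality above $\kappa$. The case $\mu=\nu=\lambda$ shows that it holds for all regular $\lambda$. By~\eqref{eq:limits} it fails for every singular $\lambda$, and the case $\mu=\cf(\lambda)$, $\nu=\lambda$ gives the best possible substitute. The case $\mu=\nu=\kappa^{++}$, $\lambda=\kappa^{+3}$ answers their question whether their second pattern can be forced without starting from the core model.

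They also asked for the consistency strength of that pattern, and expected that less than an $H_{\kappa^{+3}}$-strong cardinal would suffice for $\CP(\kappa,\kappa^+)$ with $2^\kappa=\kappa^{+3}$. Our second result shows that it does not.

\begin{mainthm}\label{main:lower}
Assume that $0^{\P}$ does not exist. If $\CP(\kappa,\kappa^+)$ holds and $2^\kappa=\lambda$, then $\kappa$ is $H_\lambda$-strong in the core model.
\end{mainthm}

In~\cite{HH} this conclusion is reached for regular $\lambda$ by assuming that all bounded subsets of $\lambda$ are captured. Here the subsets of $\kappa^+$ are enough, so the large cardinal hypothesis of Main Theorem~\ref{main:forcing} is optimal whenever $\mu>\kappa^+$.

The other main theorem of~\cite{HH} derives $\LCP(\kappa,\kappa^+)$ in an inner model from $o(\kappa)=\kappa^{++}$. Its authors asked whether, under GCH, a forcing extension can be used instead. Theorem~\ref{thm:noforcing} below gives a negative answer.

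\section{Limits on capturing}\label{sec:limits}

We start with what can be proved in ZFC.

\begin{proposition}\label{prop:zfc}
Let $j\colon V\to M$ be the ultrapower by a normal measure on $\kappa$, and let $\theta\geq\kappa$ be a cardinal with $\power(\theta)\subseteq M$. Then $2^\theta=2^\kappa$, and hence $\theta<\cf(2^\kappa)$. Moreover, every function from $\theta$ to $2^\kappa$ belongs to $M$.
\end{proposition}

\begin{proof}
The measure is not in $M$, so $\theta<2^\kappa<j(\kappa)$. Since $j(\kappa)$ is inaccessible in $M$, we get $2^\theta\leq|j(\kappa)|=2^\kappa$. K\"onig's theorem now gives $\theta<\cf(2^\kappa)$.

As $(2^\kappa)^M\geq 2^\kappa$, there is an injection $e\colon 2^\kappa\to\power(\kappa)$ in $M$. For any $f\colon\theta\to 2^\kappa$, the set $\{(\xi,\zeta)\in\theta\times\kappa;\ \zeta\in e(f(\xi))\}$ is in $M$, and $M$ recovers $f$ from this set and $e$.
\end{proof}

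If $\LCP(\kappa,2^\kappa)$ holds, then some normal ultrapower contains a normal measure on $\kappa$, so there are measurable cardinals below $\kappa$ (compare~\cite[Section 2]{HH}). Together with the proposition, this proves~\eqref{eq:limits}.

The rest of this section uses the core model $K$, with Mitchell--Steel indexing. We write $K|\eta$ for its level of height $\eta$, without the top extender. We need the following standard facts. See~\cite{Mi,St,Ze} for the general theory, \cite{MS} for~(2), and~\cite{Sch} for the iteration in~(4).

\begin{fact}\label{fact:K}
Assume that $0^{\P}$ does not exist.
\begin{enumerate}
\item $K$ satisfies GCH and is unchanged by set forcing. In $K$, the Mitchell order on the normal measures on a given cardinal is linear.
\item If $\rho\geq\omega_2$ is a cardinal of $K$, then $\cf((\rho^+)^K)\geq|\rho|$.
\item If $\theta\geq\omega_2$ is regular and $M$ is an inner model with $H_\theta\subseteq M$, then $K^M|\theta=K|\theta$.
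\item If $M$ is the ultrapower by a normal measure on $\kappa$, then $K^M$ is a nontrivial normal iterate of $K$. As there are no overlapping extenders, the first extender $E$ used in the iteration is a total extender of $K$ with critical point $\kappa$. Let $\eta$ be its index, $\xi$ its natural length and $N=\Ult(K,E)$. Then $\eta=(\xi^+)^N<j_E(\kappa)$ and $K|\eta=N|\eta=K^M|\eta$. The extender sequences of $K$ and $K^M$ differ at $\eta$, and $\eta$ is a successor cardinal of $K^M$ but not a cardinal of $K$.
\item Every countably complete, weakly amenable, normal $K$-ultrafilter on a cardinal $\kappa\geq\omega_2$ belongs to $K$.
\end{enumerate}
\end{fact}

Like the lower bounds in~\cite{Cu93,HH}, and a recent one of Benhamou and Goldberg~\cite{BG} for $P_{\kappa^{++}}$-points, our argument examines the extender $E$ from~(4). We will show that the closure provided by Proposition~\ref{prop:zfc} lets $M$ see that the index of $E$ has small cofinality.

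\begin{proof}[Proof of Main Theorem~\ref{main:lower}]
Let $M$ be a normal ultrapower witnessing $\CP(\kappa,\kappa^+)$, and let $E,\eta,\xi,N$ be as in Fact~\ref{fact:K}(4). It suffices to show that $\eta>\lambda$, since then $H_\lambda^K=K|\lambda\subseteq N$ and $j_E(\kappa)>\lambda$. Suppose that $\eta\leq\lambda$.

Each ordinal below $\eta$ has the form $j_E(f)(a)$, where $f\colon[\kappa]^{<\omega}\to\kappa$ is in $K$ and $a\in[\xi]^{<\omega}$. For fixed $f$, the set of these values belongs to $N$ and has size at most $|\xi|$ there. Its intersection with $\eta=(\xi^+)^N$ is therefore bounded in $\eta$. There are only $(\kappa^+)^K$ functions $f$, so $\cf(\eta)\leq\kappa^+$. Since $\eta\leq 2^\kappa$, Proposition~\ref{prop:zfc} gives $\cf^M(\eta)\leq\kappa^+$.

On the other hand, $H_{\kappa^{++}}\subseteq M$, so $K|\kappa^{++}=K^M|\kappa^{++}$ and thus $\eta\geq\kappa^{++}$. The inequality is strict because $\eta$ is not a cardinal of $K$. Hence $\eta=(\rho^+)^{K^M}$ for some cardinal $\rho\geq\kappa^{++}$ of $K^M$. Fact~\ref{fact:K}(2), applied in $M$, gives $\cf^M(\eta)\geq\kappa^{++}$. This is a contradiction.
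\end{proof}

\begin{corollary}
Fix integers $2\leq k\leq m\leq n$. The following are equiconsistent:
\begin{enumerate}
\item some $\kappa$ is $(\kappa+n)$-strong;
\item some $\kappa$ satisfies $\CP(\kappa,\kappa^+)$ and $2^\kappa=\kappa^{+n}$;
\item the least measurable cardinal $\kappa$ satisfies $\cp(\kappa)=\kappa^{+k}$, $\lcp(\kappa)=\kappa^{+m}$ and $2^\kappa=\kappa^{+n}$.
\end{enumerate}
\end{corollary}

\begin{proof}
In (1) we may assume GCH, and then being $(\kappa+n)$-strong is the same as being $H_{\kappa^{+n}}$-strong. Main Theorem~\ref{main:forcing} gives a model of~(3), which implies~(2). Given~(2), either Main Theorem~\ref{main:lower} applies, or $0^{\P}$ exists and there is an inner model with a strong cardinal.
\end{proof}

\begin{question}
What is the consistency strength of the patterns in Main Theorem~\ref{main:forcing} with $\mu=\kappa^+<\nu$?
\end{question}

We turn to the question about forcing $\LCP(\kappa,\kappa^+)$. The idea is to add one set from which any normal ultrapower could decode too much of its own measure.

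\begin{theorem}\label{thm:noforcing}
Assume that $0^{\P}$ does not exist, that $V=K$, and that $\kappa$ is the least cardinal with $o(\kappa)=\kappa^{++}$. There is a forcing extension satisfying GCH and $o(\kappa)=\kappa^{++}$, no set forcing extension of which satisfies $\LCP(\kappa,\kappa^+)$.
\end{theorem}

\begin{proof}
Work in $K$. List the normal measures on $\kappa$ in Mitchell order as $\langle U_\alpha;\alpha<\kappa^{++}\rangle$, so that $o(\kappa)=\alpha$ holds in $N_\alpha=\Ult(K,U_\alpha)$. The minimality of $\kappa$ gives $\alpha<(\kappa^{++})^{N_\alpha}$. We can therefore pick $b_\alpha\subseteq\kappa^+$ in $N_\alpha$ coding a wellorder of type $\kappa^++\alpha$. The $b_\alpha$ are distinct, so the sets
\[a_{\alpha,A}=\{(A,\zeta,b_\alpha\cap\zeta);\ \zeta<\kappa^+\}\qquad(\alpha<\kappa^{++},\ A\subseteq\kappa)\]
are subsets of $H_{\kappa^+}$ whose pairwise intersections have size at most $\kappa$. Use almost disjoint coding~\cite{JS} to add $x\subseteq H_{\kappa^+}$ such that
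\begin{equation}\label{eq:code}
A\in U_\alpha\iff\{\zeta;\ (A,\zeta,b_\alpha\cap\zeta)\in x\}\text{ is bounded in }(\kappa^+)^K .
\end{equation}
This forcing is $\leq\kappa$-closed, $\kappa^{++}$-cc and of size $\kappa^{++}$. It preserves cofinalities and GCH, and the $U_\alpha$ remain a Mitchell-increasing sequence of normal measures.

Suppose that $\LCP(\kappa,\kappa^+)$ holds in a set forcing extension $V'$ of $K[x]$. Then $V'$ has a normal ultrapower $j\colon V'\to M$ on $\kappa$ with $x\in M$. By Fact~\ref{fact:K}(3), $K$ and $K^M$ have the same subsets of $\kappa$. So $U=\{A\in\power(\kappa)^K;\ \kappa\in j(A)\}$ is a countably complete, weakly amenable, normal ultrafilter over both $K$ and $K^M$. By Fact~\ref{fact:K}(5), $U=U_\alpha$ for some $\alpha$.

Let $k\colon N_\alpha\to K^M$ be the factor map. It fixes $\power(\kappa)^K$ and all its elements. Hence it fixes every ordinal onto which $N_\alpha$ can map this set, that is, every ordinal below $(\kappa^{++})^{N_\alpha}$. In particular $k(\alpha)=\alpha$ and $k(b_\alpha)=b_\alpha$. Thus $o(\kappa)=\alpha$ holds in $K^M$, and $b_\alpha\in M$.

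By~\eqref{eq:code} we get $U\in M$. Fact~\ref{fact:K}(5), applied in $M$, then gives $U\in K^M$. But $\Ult(K^M,U)$ agrees with $N_\alpha$ below rank $j_U(\kappa)$, so $U$ has Mitchell rank $\alpha$ in $K^M$. This contradicts $o(\kappa)^{K^M}=\alpha$.
\end{proof}

\section{Setting the thresholds}\label{sec:forcing}

This section proves Main Theorem~\ref{main:forcing}. The overall plan is that of~\cite{HH} and rests on an idea of Apter and Shelah~\cite{AS1,AS2}. We destroy the measurability of each $\gamma<\kappa$ by a poset which turns into Cohen forcing once an auxiliary object is added. At $\kappa$ this object will be present in the final model and absent from the ultrapower.

Three changes give the extra generality. First, the argument in~\cite{HH} that measurability is destroyed uses a Knaster property, which requires assumptions on cardinal arithmetic. We use a variant of the poset for which countable closure suffices. Second, the auxiliary object can be supplied in two ways. Forcing it at $\mu$ gives a witness for the capturing property. Building it at the $\lambda^+$ of the target model gives witnesses for the local property all the way up to $\lambda$. Third, a final forcing that creates no new normal measures lowers $\lcp(\kappa)$ to $\nu$.

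\subsection{The posets}

A condition in $\Add(\tau,\eta)$ is a partial function from $\eta\times\tau$ to $2$ of size less than $\tau$. The first coordinate is the \emph{column} and the second is the \emph{row}. In the closure game on a poset, the players alternately build a descending sequence, with II moving at limit stages. The poset is \emph{$\leq\theta$-strategically closed} if II has a strategy for lasting $\theta+1$ moves, and \emph{$<\theta$-strategically closed} if this holds for all smaller cardinals. Two posets are \emph{equivalent} if their Boolean completions are isomorphic.

For regular $\tau$, call a poset \emph{$\tau$-tame} if it is $<\tau$-closed and is $\theta^+$-Knaster for every regular $\theta\geq\tau$.

\begin{lemma}\label{lem:easton}
Let $\bQ$ be a finite product of posets $\bQ_i$, where $\bQ_i$ is $\tau_i$-tame, and let $\theta$ be an infinite cardinal. The product of the factors with $\tau_i\leq\theta$ is $\theta^+$-cc, and every $\theta$-sequence of ordinals added by $\bQ$ is added by these factors. Consequently $\bQ$ preserves cofinalities.
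\end{lemma}

\begin{proof}
If $\tau$ is the largest $\tau_i\leq\theta$, then these factors are all $\tau^+$-Knaster, and so is their product. The product of the other factors is $\leq\theta$-closed. Now apply Easton's lemma.
\end{proof}

For the rest of this subsection, $\gamma$ is inaccessible and GCH holds at and above $\gamma$. By the $\Delta$-system lemma, $\Add(\tau,\eta)$ is $\tau$-tame for every regular $\tau\geq\gamma$.

Our first poset will supply a generic for the image of Cohen forcing under an embedding. Woodin used an ultrapower of Cohen forcing for this purpose (see~\cite[Section 25]{Cu10}), and that device is adapted to capturing arguments in~\cite{Cu93,HH}, the latter using~\cite{Ho}. We take a reduced power instead, which does not depend on a measure.

\begin{definition}
The poset $\bR(\gamma,\eta)$ consists of all functions $F\colon\gamma\to\Add(\gamma,\eta)$, where $F'\leq F$ if $F'(\xi)\leq F(\xi)$ for all sufficiently large $\xi<\gamma$.
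\end{definition}

\begin{lemma}
$\bR(\gamma,\eta)$ is $\gamma^+$-tame.
\end{lemma}

\begin{proof}
Let $\langle F_i;i<\gamma\rangle$ be descending. Choose a strictly increasing sequence of ordinals $\xi_i<\gamma$ such that $\langle F_k(\xi);k\leq i\rangle$ is descending whenever $\xi\geq\xi_i$. Then $F(\xi)=\bigcup\{F_i(\xi);\xi_i\leq\xi\}$ defines a lower bound. Shorter sequences have pointwise lower bounds on a final segment of $\gamma$.

A condition can be viewed as a partial function from $\gamma\times\eta\times\gamma$ to $2$ of size at most $\gamma$, and conditions which are compatible as functions are compatible in $\bR(\gamma,\eta)$. Since $\theta^\gamma=\theta$ for regular $\theta>\gamma$, the $\Delta$-system lemma gives the Knaster property.
\end{proof}

The next poset replaces the nonreflecting stationary set and the $\clubsuit$-sequence of Apter and Shelah. A family $X$ of countably infinite sets is \emph{free} if there are pairwise disjoint cofinite subsets $d(x)\subseteq x$ for $x\in X$. We call $d$ a \emph{disjointification} of $X$.

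\begin{definition}
Let $\delta>\gamma$ be regular. A condition in $\bS_\delta$ is a pair $s=(\beta_s,X_s)$, where $\beta_s<\delta$ and $X_s$ is a free family of countably infinite subsets of $\beta_s$. We let $t\leq s$ if $\beta_t\geq\beta_s$, $X_t\supseteq X_s$, and $x\cap\beta_s$ is finite for all $x\in X_t\setminus X_s$. The \emph{generic family} is the union of the $X_s$ over the generic filter.
\end{definition}

A descending sequence in $\bS_\delta$ is \emph{continuous} if at each limit stage both coordinates are the unions of the earlier ones.

\begin{lemma}\label{lem:free}
If $\langle s_i;i<\sigma\rangle$ is a continuous descending sequence in $\bS_\delta$, possibly in an outer model, then $\bigcup_i X_{s_i}$ is free in that model.
\end{lemma}

\begin{proof}
Let $d_i$ be a disjointification of $X_{s_i}$. By continuity, each $x$ in the union first appears at stage $0$ or at a stage $i+1$. Put $d(x)=d_0(x)$ in the first case and $d(x)=d_{i+1}(x)\setminus\beta_{s_i}$ in the second. These sets are cofinite in $x$, and those chosen at different stages lie in disjoint intervals.
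\end{proof}

So player II survives any closure game of length less than $\delta$ by taking unions at limit stages. In particular, $\bS_\delta$ adds no sequences of length less than $\delta$. Since it has size $\delta$, it preserves cofinalities and GCH at and above $\gamma$.

\begin{definition}
Let $\delta>\gamma$ be an ordinal and let $X$ be a family of countably infinite subsets of $\delta$. A condition in $\bA(\gamma,\delta,X)$ is a tuple $p=(h_p,a_p,f_p,Z_p)$ such that
\begin{enumerate}
\item $h_p<\gamma$, $a_p\in[\delta]^{<\gamma}$ and $f_p\colon a_p\times h_p\to 2$;
\item $Z_p\in[X]^{<\gamma}$, and $x\setminus a_p$ is finite for all $x\in Z_p$.
\end{enumerate}
Row $\xi$ of $p$ \emph{splits} $x$ if $f_p(\cdot,\xi)$ takes both values infinitely often on $x\cap a_p$. We let $q\leq p$ if each coordinate of $q$ includes the corresponding coordinate of $p$, and every row $\xi\in[h_p,h_q)$ of $q$ splits every $x\in Z_p$.
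\end{definition}

This poset is $\gamma$-tame. Indeed, the coordinatewise union of a descending sequence of length less than $\gamma$ is a lower bound. Two conditions of the same height $h$ are compatible as soon as their functions are, so the $\Delta$-system lemma applies as it does for Cohen forcing.

The following lemma adapts an argument from~\cite{AS2,HH}. It uses only the inaccessibility of $\gamma$.

\begin{lemma}\label{lem:cohen}
If $X$ is free, then $\bA(\gamma,\delta,X)$ is equivalent to $\Add(\gamma,|\delta|)$.
\end{lemma}

\begin{proof}
Fix a disjointification $d$. Partition $\delta$ into \emph{blocks}, namely the sets $d(x)$ and the singletons of the remaining points. There are $|\delta|$ blocks.

For a block $b$, let $\bB_b$ consist of a new top element and all functions $f\colon b\times h\to 2$ with $h<\gamma$. Order these by end-extension, and if $b$ is infinite require also that each new row takes both values infinitely often. Below the top element, $\bB_b$ is a disjoint union of trees in which every node splits. It is separative, atomless, $<\gamma$-closed and of size $\gamma$, so it is equivalent to $\Add(\gamma,1)$ by~\cite[Theorem 14.1]{Cu10}. Hence the $<\gamma$-support product of the $\bB_b$ is equivalent to $\Add(\gamma,|\delta|)$.

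Consider the conditions $p$ for which $a_p$ is a nonempty union of blocks and $Z_p=\{x\in X;\ d(x)\subseteq a_p\}$. They are dense in $\bA(\gamma,\delta,X)$, since columns and elements of $Z_p$ can be added freely as long as the height stays the same. A row of such a condition splits $x\in Z_p$ exactly when it takes both values infinitely often on $d(x)$. Restricting $f_p$ to the blocks therefore gives an isomorphism between this dense set and the set of nontrivial conditions in the product whose nontrivial coordinates all have the same height. The latter set is dense in the product.
\end{proof}

For regular $\delta>\gamma$, let $\bD(\gamma,\delta)$ be the set of pairs $(s,p)$ with $s\in\bS_\delta$ and $p\in\bA(\gamma,\delta,X_s)$, ordered coordinatewise. As $\bS_\delta$ adds no short sequences, this is a dense subset of $\bS_\delta*\bA(\gamma,\delta,\dot X)$, where $\dot X$ names the generic family.

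\begin{lemma}\label{lem:kill}
If $\bB$ is countably closed, then $\bD(\gamma,\delta)\times\bB$ forces that $\gamma$ is not measurable.
\end{lemma}

\begin{proof}
Given $(s,p)$, we can add any column to $p$. We can also raise its height arbitrarily: $Z_p$ has a disjointification $d$, and we fill each new row so that it splits each of the disjoint sets $d(x)$. So the generic gives a total function $F\colon\delta\times\gamma\to 2$. Write $A^k_\alpha=\{\xi<\gamma;\ F(\alpha,\xi)=k\}$.

Suppose that some condition forces that $\dot U$ is a nonprincipal $\gamma$-complete ultrafilter on $\gamma$. Extend it to $(s_0,p_0,b_0)$ forcing, for a specific $k<2$, that $\{\alpha<\delta;\ A^k_\alpha\in\dot U\}$ is unbounded in $\delta$. Recursively choose a descending sequence of conditions $(s_n,p_n,b_n)$ and ordinals $\alpha_n$ such that
\[\beta_{s_n}\leq\alpha_n<\beta_{s_{n+1}},\qquad\alpha_n\in a_{p_{n+1}},\qquad(s_{n+1},p_{n+1},b_{n+1})\Vdash A^k_{\alpha_n}\in\dot U .\]

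Let $x=\{\alpha_n;n<\omega\}$. By Lemma~\ref{lem:free}, the family $Y=\bigcup_nX_{s_n}$ has a disjointification $d$. Since $x\cap\beta_{s_n}$ is finite for all $n$, the set $x$ meets each $y\in Y$ in a finite set. So $x$ and the sets $d(y)\setminus x$ witness that $Y\cup\{x\}$ is free, and $s=(\sup_n\beta_{s_n},Y\cup\{x\})$ is a condition below all the $s_n$.

Let $p$ be the coordinatewise union of the $p_n$, with $x$ added to its last coordinate, and let $b$ be a lower bound for the $b_n$. Then $(s,p,b)$ forces that $\bigcap_nA^k_{\alpha_n}\in\dot U$. It also forces that every row from $h_p$ on splits $x$, so that this intersection is a subset of $h_p<\gamma$. This is a contradiction.
\end{proof}

\begin{corollary}\label{cor:stage}
Let $\eta>\gamma$ be a cardinal, let $\tau$ and $\delta$ be regular with $\gamma<\tau\leq\delta$, and let $\zeta$ be an ordinal. The poset
\[\bD(\gamma,\delta)\times\Add(\gamma,\eta)\times\bR(\gamma,\eta)\times\Add(\tau,\zeta)\]
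is $<\gamma$-strategically closed and preserves cofinalities. It forces that $2^\gamma\geq\eta$ and that $\gamma$ is not measurable.
\end{corollary}

\begin{proof}
Player II wins by taking unions at limit stages in the first factor and lower bounds in the others. The last three factors are computed in the same way after forcing with $\bS_\delta$. So the poset amounts to $\bS_\delta$ followed by a finite product of tame posets, and Lemma~\ref{lem:easton} applies. The last sentence follows from the second factor and Lemma~\ref{lem:kill}.
\end{proof}

\subsection{Embeddings and their lifts}

An embedding $j\colon N\to M$ with critical point $\kappa$ is \emph{generated by $\lambda$} if every element of $M$ has the form $j(f)(\alpha)$, where $f\in N$ has domain $\kappa$ and $\alpha<\lambda$. The first two parts of the following fact are standard (see~\cite{Cu10}). The third is proved in~\cite[Section 3.2]{HH}, where it is traced to~\cite{Cu93}.

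\begin{fact}\label{fact:lift}
Let $j\colon N\to M$ be generated by $\lambda$ and let $G\subseteq\bP$ be generic over $N$.
\begin{enumerate}
\item If $H\subseteq j(\bP)$ is generic over $M$ and $j[G]\subseteq H$, then $j$ lifts to an embedding $N[G]\to M[H]$, which is again generated by $\lambda$.
\item If $\bP$ is $\leq\kappa$-distributive in $N$, then $j[G]$ generates such a filter $H$.
\item If $j$ is definable in $N$ and $2^\kappa\geq\lambda$ in $N$, then $j$ is the ultrapower of $N$ by a normal measure on $\kappa$.
\end{enumerate}
\end{fact}

From now on $V$, $\kappa$ and $\lambda$ are as in Main Theorem~\ref{main:forcing}. The next lemma is a routine minimality argument.

\begin{lemma}\label{lem:j}
There are an embedding $j\colon V\to M$ with critical point $\kappa$ and a function $\ell\colon\kappa\to\kappa$ such that $H_\lambda\subseteq M$, ${}^\kappa M\subseteq M$, $j(\ell)(\kappa)=\lambda$, and $j$ is generated by $\lambda$. Each $\ell(\gamma)$ is a cardinal above $\gamma$.
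\end{lemma}

\begin{proof}
Choose a witness $j_0$ to $H_\lambda$-strongness with $j_0(\kappa)$ least. For cardinals $\theta\in(\kappa,\lambda]$, let $E_\theta$ be the extender of length $\theta+1$ derived from $j_0$. By GCH there is a bijection $e\colon\kappa\to H_\kappa$ with $e[\theta]=H_\theta$ for all infinite cardinals $\theta<\kappa$. Applying $j_0$ to $e$ shows that $E_\theta$ witnesses that $\kappa$ is $H_\theta$-strong.

Let $j\colon V\to M$ be the ultrapower by $E_\lambda$, so that $j(\kappa)=j_0(\kappa)$. As $\cf(\lambda)>\kappa$, every $\kappa$-sequence of finite subsets of $\lambda+1$ is definable from $\lambda$ and an element of $H_\lambda$. All such sequences are therefore in $M$, which gives ${}^\kappa M\subseteq M$.

Let $\ell(\gamma)$ be the least cardinal $\theta\in(\gamma,\kappa)$ such that $\gamma$ is not $H_\theta$-strong, or $\gamma^+$ if there is none. For $\kappa<\theta<\lambda$ we have $E_\theta\in H_\lambda\subseteq M$, so $\kappa$ is $H_\theta$-strong in $M$. If $\kappa$ were $H_\lambda$-strong in $M$, there would be a witnessing extender $E\in M$ of length $\lambda+1$. By the closure of $M$ it would be a witness in $V$ too, and $j_E(\kappa)<(\lambda^+)^M<j(\kappa)$ would contradict minimality. So $j(\ell)(\kappa)=\lambda$. It follows that every finite subset of $\lambda+1$ has the form $j(f)(\alpha)$ with $\alpha<\lambda$, and so $j$ is generated by $\lambda$.
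\end{proof}

Fix such $j$ and $\ell$. Note that $|j(\kappa)|=\lambda$ in $V$.

\begin{lemma}\label{lem:build}
Let $M'$ be an extension of $M$ by a generic for a poset of rank less than $j(\kappa)$. Suppose that $M'$ is an inner model of a cofinality-preserving extension $V'$ of $V$, closed under $\kappa$-sequences there. Let $\bQ\in M'$ be a poset contained in $V_{j(\kappa)}^{M'}$, and let $\Sigma\in M'$ be a strategy witnessing that it is $\leq\lambda$-strategically closed in $M'$. Then $V'$ contains a play of length $\kappa^+$ following $\Sigma$ which generates a $\bQ$-generic filter over $M'$.
\end{lemma}

\begin{proof}
Each dense open subset of $\bQ$ in $M'$ has a name of the form $j(f)(\alpha)$, where $f\colon\kappa\to V_{\kappa+1}$ is in $V$ and $\alpha<\lambda$. For fixed $f$, let $D_f$ be the intersection of all the dense open sets named in this way. It belongs to $M'$, and it is dense by strategic closure. There are only $\kappa^+$ functions $f$, so player I can meet all the $D_f$ in a play of length $\kappa^+$. Every proper initial segment of the play lies in $M'$, so $\Sigma$ always provides a move.
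\end{proof}

The second half of the next proof is Woodin's surgery argument.

\begin{lemma}\label{lem:guide}
Let $V_1\subseteq W$ be models of ZFC. Suppose that $j\colon V_1\to M_1$ is definable in $W$ and generated by $\lambda=j(\ell)(\kappa)$, and that $M_1$ is closed under $\kappa$-sequences in $W$. If $g\times r\in W$ is generic over $V_1$ for $\Add(\kappa,\lambda)\times\bR(\kappa,\lambda)$, then $j$ lifts in $W$ to $V_1[g]$.
\end{lemma}

\begin{proof}
Write $\bQ=j(\Add(\kappa,\lambda))$. The set $\{j(F)(\kappa);F\in r\}$ is a directed subset of $\bQ$, and we claim that it generates a generic filter over $M_1$. Let $D=j(f)(\alpha)$ be dense open, where $\alpha<\lambda$ and each $f(\xi)$ is dense open in $\Add(\kappa,\lambda)$. For $\gamma<\kappa$ the set $D_\gamma=\bigcap_{\xi<\ell(\gamma)}f(\xi)$ is dense. By genericity, some $F\in r$ satisfies $F(\gamma)\in D_\gamma$ for all $\gamma$. As $\alpha<j(\ell)(\kappa)$, we get $j(F)(\kappa)\in D$.

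View this generic as a function $k\colon j(\lambda)\times j(\kappa)\to 2$. Define $k^*$ by putting $k^*(j(\alpha),\xi)=g(\alpha,\xi)$ for $\alpha<\lambda$ and $\xi<\kappa$, and letting $k^*$ agree with $k$ elsewhere. Then $j(p)\subseteq k^*$ for all $p\in g$, so it remains to show that $k^*$ is generic.

Let $p=j(f)(\beta)$ be a condition in $\bQ$, where $f\colon\kappa\to\Add(\kappa,\lambda)$. If $(j(\alpha),\xi)\in\dom(p)$ and $\xi<\kappa$, then $(\alpha,\xi)\in\bigcup_{\zeta<\kappa}\dom(f(\zeta))$ by elementarity. So $k$ and $k^*$ differ in at most $\kappa$ places of $\dom(p)$. By the closure of $M_1$, if $p\subseteq k$ then $k^*\rest\dom(p)$ is in $M_1$, and is obtained there by changing at most $\kappa$ values of $p$.

It thus suffices to show the following in $M_1$. If $D\subseteq\bQ$ is dense open, then densely many conditions have the property that every change of at most $\kappa$ of their values gives an element of $D$. Given $p$, there are fewer than $j(\kappa)$ such changes on $\dom(p)$. Treating them one at a time and using the $<j(\kappa)$-closure of $\bQ$, we find $p'\leq p$ such that each of these changes turns $p'$ into an element of $D$. Repeat this step $\kappa^+$ times and take the union. Any subset of its domain of size $\kappa$ appears at an earlier step, so the union is as required.
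\end{proof}

\subsection{The proof}

We now prove Main Theorem~\ref{main:forcing}, beginning with the case $\nu=\lambda$.

\begin{proof}[Proof of Main Theorem~\ref{main:forcing}]
By recursion, call $\gamma<\kappa$ a \emph{stage} if it is inaccessible and $\ell(\beta)<\gamma$ for all stages $\beta<\gamma$. A poset is \emph{admissible at $\gamma$} if it belongs to $H_{\ell(\gamma)^{++}}$, is $<\gamma$-strategically closed, preserves cofinalities, and forces that $2^\gamma\geq\ell(\gamma)$ and that $\gamma$ is not measurable. Let $\bP$ be the Easton support iteration of length $\kappa$ which forces at each stage $\gamma$ with the lottery sum~\cite{Ha00} of all posets admissible at $\gamma$ in $V^{\bP_\gamma}$.

If $\gamma$ is a stage, then $|\bP_\gamma|\leq\gamma$ and the rest of the iteration is $<\gamma$-strategically closed. It follows by induction on the length that the iteration preserves cofinalities. Indeed, for regular $\theta$, the stages above $\theta$ add no $\theta$-sequences, while the part up to $\theta$ either has a last stage or has size at most $\theta$. In $V^{\bP_\gamma}$, a stage $\gamma$ is inaccessible and GCH holds at and above it. So Corollary~\ref{cor:stage}, with $\eta=\ell(\gamma)$, $\tau=\delta=\gamma^+$ and $\zeta=0$, shows that admissible posets exist.

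Let $G\subseteq\bP$ be generic and put $V_1=V[G]$. The poset $\bP$ is $\kappa$-cc and has size $\kappa$. Hence $\kappa$ is inaccessible in $V_1$, GCH holds there at and above $\kappa$, the model $M[G]$ is closed under $\kappa$-sequences in $V_1$, and $H_\lambda^{V_1}\subseteq M[G]$. Let $g\times r\times c$ be generic over $V_1$ for
\[\bT=\Add(\kappa,\lambda)\times\bR(\kappa,\lambda)\times\Add(\mu,\lambda^+),\]
and put $W=V_1[g\times r\times c]$. By Lemma~\ref{lem:easton}, $\bT$ preserves cofinalities and all subsets of $\kappa$ in $W$ lie in $V_1[g]$. So $2^\kappa=\lambda<2^\mu$ in $W$.

No $\gamma<\kappa$ is measurable in $W$. If $\gamma$ is a stage, it is not measurable just after that stage, and the remaining forcing adds no subsets to $2^\gamma$. If $\gamma$ is inaccessible in $V$ but not a stage, then $\gamma\leq\ell(\beta)\leq(2^\beta)^W$ for some stage $\beta<\gamma$.

In $M$, the cardinal $\kappa$ is a stage of $j(\bP)$ and the next stage is above $\lambda$. All the normal measures we need come from the following lemma.

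\begin{lemma}\label{lem:mainlift}
Let $\bQ$ be admissible at $\kappa$ in $M[G]$, and let $H\in W$ be $\bQ$-generic over $M[G]$. If $M[G][H]$ is closed under $\kappa$-sequences in $W$, then $W$ has a normal measure on $\kappa$ whose ultrapower includes $M[G][H]$.
\end{lemma}

\begin{proof}
Below the condition choosing $\bQ$, the poset $j(\bP)$ factors as $\bP*\dot\bQ*\Ptail$, where $\Ptail$ is $\leq\lambda$-strategically closed. Lemma~\ref{lem:build} gives a generic $\Gtail\in W$ for $\Ptail$ over $M[G][H]$. So $j$ lifts to
\[j\colon V_1\to M_1=M[G][H][\Gtail].\]
The model $M_1$ contains all $\kappa$-sequences of ordinals from $W$, so it is closed under $\kappa$-sequences in $W$. Lemma~\ref{lem:guide} lifts $j$ to $V_1[g]$. The forcing adding $r\times c$ is $\leq\kappa$-distributive over $V_1[g]$, so Fact~\ref{fact:lift}(2) lifts $j$ to $W$. The final embedding is definable in $W$ and generated by $\lambda=2^\kappa$. By Fact~\ref{fact:lift}(3) it is the ultrapower by a normal measure.
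\end{proof}

\begin{lemma}\label{lem:CP}
If $\mu>\kappa^+$, then in $W$ one normal measure on $\kappa$ captures all bounded subsets of $\mu$.
\end{lemma}

\begin{proof}
Let
\[\bQ=\bD(\kappa,\mu)\times\Add(\kappa,\lambda)\times\bR(\kappa,\lambda).\]
Its conditions lie in $H_\lambda$, so $V_1$ and $M[G]$ compute it in the same way. It is admissible in $M[G]$ by Corollary~\ref{cor:stage}.

Enumerate $\bS_\mu$ in $V_1$ as $\langle t_\xi;\xi<\mu\rangle$. From $c$ we obtain a function $u\colon\mu\to\mu$ which is generic over $V_1$ for the tree ${}^{<\mu}\mu$. Starting with the trivial condition, define a continuous descending sequence $\langle s_i;i<\mu\rangle$ by letting $s_{i+1}=t_{u(i)}$ if $t_{u(i)}\leq s_i$, and $s_{i+1}=s_i$ otherwise. Its proper initial segments are in $V_1$, so Lemma~\ref{lem:free} shows that the limit stages are conditions. The genericity of $u$ ensures that the sequence meets every dense subset of $\bS_\mu$ in $V_1$. By Lemma~\ref{lem:free} again, the resulting generic family $X$ is free in $V_1[c]$.

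Write $\bA=\bA(\kappa,\mu,X)$. By Lemma~\ref{lem:cohen}, $\bA\times\Add(\kappa,\lambda)$ is equivalent in $V_1[c]$ to $\Add(\kappa,\lambda)$. So we can rewrite $g$ as a generic $a\times g'$ for this product, with
\[W=V_1[c][a\times g'\times r].\]
The generic for $\bS_\mu$ and $a\times g'\times r$ combine to give a filter $H\subseteq\bQ$ which is generic over $V_1$, and so over $M[G]$.

The forcing adding $c$ adds no sequences of length less than $\mu$. In particular $2^\kappa=\kappa^+$ in $V_1[c]$, so the $\Delta$-system arguments show there that $\bA\times\Add(\kappa,\lambda)$ is $\kappa^+$-cc and that its product with $\bR(\kappa,\lambda)$ is $\kappa^{++}$-cc.

A $\kappa$-sequence of ordinals in $W$ lies in $V_1[g]\subseteq V_1[c][a\times g']$. It therefore has an $\bA\times\Add(\kappa,\lambda)$-name in $V_1[c]$ which is a subset of $M[G]$ of size $\kappa$. This name is in $V_1$, hence in $M[G]$, and so the sequence is in $M[G][H]$. Thus Lemma~\ref{lem:mainlift} applies to $H$.

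Finally, let $x\subseteq\theta$ be in $W$, where $\kappa^+\leq\theta<\mu$. In $V_1[c]$ it has a nice name of size at most $\theta$ for the forcing $\bA\times\Add(\kappa,\lambda)\times\bR(\kappa,\lambda)$. This name is a subset of $H_\lambda^{V_1}$. It is in $V_1$ because $\theta<\mu$, and it is in $H_\lambda^{V_1}\subseteq M[G]$ because $\theta<\cf(\lambda)$. Hence $x\in M[G][H]$.
\end{proof}

\begin{lemma}\label{lem:LCP}
If $\theta$ is a cardinal with $\mu\leq\theta<\lambda$, then $\LCP(\kappa,\theta)$ holds in $W$.
\end{lemma}

\begin{proof}
Let $x\subseteq\theta$ be in $W$. Since $\bT$ is $\theta^+$-cc, $x$ has a nice name $\sigma\in V_1$ that mentions at most $\theta$ columns of each factor. Permutations of the columns in $V_1$ induce automorphisms of $\bT$, and applying one of these to the generic does not change $W$. So we may assume that $\sigma$ mentions only columns below $\theta$. Then $\sigma\in H_\lambda^{V_1}\subseteq M[G]$.

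Let $\delta=(\lambda^+)^M$, and define in $M[G]$ the poset
\[\bQ=\bD(\kappa,\delta)\times\Add(\kappa,\lambda)\times\bR(\kappa,\lambda)\times\Add(\mu,\theta).\]
It is admissible there by Corollary~\ref{cor:stage}, and its last three factors are the same as in $V_1$.

Apply Lemma~\ref{lem:build} in $V_1$ to $\bS_\delta^{M[G]}$ and the strategy of taking unions at limit stages. We obtain in $V_1$ a continuous descending sequence which generates a generic filter over $M[G]$. By Lemma~\ref{lem:free}, its generic family $X$ is free in $V_1$. The poset $\bA=\bA(\kappa,\delta,X)$ is the same in $M[G][X]$ and in $V_1$, and its conditions are in $M[G]$, by closure under $\kappa$-sequences. Since $|\delta|=\lambda$ in $V_1$, Lemma~\ref{lem:cohen} shows that $\bA$ is equivalent there to $\Add(\kappa,\lambda)$.

Split $g$, by a rearrangement of columns in $V_1$, into a pair $g''\times g'$ of generics for $\Add(\kappa,\lambda)$ such that $g'$ agrees with $g$ on the first $\theta$ columns. Convert $g''$ into a generic $a\subseteq\bA$, so that $V_1[g]=V_1[a\times g']$. Then $a\times g'\times r\times(c\rest\theta)$ is generic over $V_1$, which includes the extension of $M[G]$ by our $\bS_\delta$-generic. Together they give a $\bQ$-generic filter $H\in W$ over $M[G]$.

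A $\kappa$-sequence of ordinals in $W$ lies in $V_1[a\times g']$. By the $\kappa^+$-cc it has a name in $V_1$ which is a subset of $M[G]$ of size $\kappa$, so it belongs to $M[G][H]$. Thus Lemma~\ref{lem:mainlift} applies. The model $M[G][H]$ contains $\sigma$ and the first $\theta$ columns of $g$, $r$ and $c$, so it contains $x$.
\end{proof}

Since $\lambda>\kappa^+$, at least one of the last two lemmas produces a measure. So $\kappa$ is the least measurable cardinal in $W$. One normal measure captures all bounded subsets of $\mu$, by Lemma~\ref{lem:CP} if $\mu>\kappa^+$ and trivially if $\mu=\kappa^+$. As $2^\mu>2^\kappa$, Proposition~\ref{prop:zfc} gives $\cp(\kappa)=\mu$. Lemma~\ref{lem:LCP} and~\eqref{eq:limits} give $\lcp(\kappa)=\lambda$. This completes the case $\nu=\lambda$.

\medskip
Now suppose that $\nu<\lambda$ is regular. We add a Cohen real followed by a Cohen subset of $\nu$. Small forcing followed by closed forcing is used to limit normal measures in~\cite{ACH}, and the relevance of the approximation property was anticipated in~\cite{HH}.

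Let $s$ be a Cohen real over $W$ and put $\bC=\Add(\nu,1)^{V_1[s]}$. Let $e\subseteq\bC$ be generic over $W[s]$, and put $W'=W[s][e]$.

In $V_1$, let $\bC^*$ be the poset of nice $\Add(\omega,1)$-names for conditions in $\bC$, ordered by forced extension. It is $<\nu$-closed and has size $\nu$, so it is $\nu$-tame. Evaluating names by $s$ exhibits $W'$ as a submodel of an extension of $V_1$ by $\bT\times\Add(\omega,1)\times\bC^*$. Lemma~\ref{lem:easton}, applied to this product, gives three facts:
\begin{enumerate}
\item[(a)] $W'$ has the same cofinalities as $V$;
\item[(b)] every sequence of ordinals in $W'$ of length less than $\nu$ is in $W[s]$;
\item[(c)] every countable sequence of ordinals in $W[s]$ is in $V_1[s]$.
\end{enumerate}
By (c), $\bC$ is countably closed in $W[s]$. By~\cite[Lemma 13]{Ha03}, an extension by a Cohen real followed by countably closed forcing has the $\omega_1$-approximation property. That is, if $A\in W'$ is a subset of $W$ and $A\cap z\in W$ for every $z$ that is countable in $W$, then $A\in W$.

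\begin{lemma}
The models $W[s]$ and $W'$ have the same normal measures on $\kappa$. Each of these measures captures the same subsets of $\nu$ in both models.
\end{lemma}

\begin{proof}
By (b), the two models have the same functions from $\kappa$ to $V_\kappa$. So normal measures of $W[s]$ remain normal measures in $W'$.

Conversely, let $U$ be a normal measure in $W'$ and let $z\subseteq\power(\kappa)$ be countable in $W$. By countable completeness there is $\xi<\kappa$ with $U\cap z=\{A\in z;\ \xi\in A\}$, and this set is in $W$. So $U\cap W\in W$ by approximation. By the L\'evy--Solovay theorem, $U\cap W$ generates a normal measure in $W[s]$. This measure is included in $U$ and so equals $U$.

The ultrapowers of $W[s]$ and $W'$ by $U$ agree below rank $j_U(\kappa)$, since sets of smaller rank are represented by functions from $\kappa$ to $V_\kappa$. As $j_U(\kappa)>2^\kappa>\nu$, they have the same subsets of $\nu$.
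\end{proof}

The Cohen subset of $\nu$ given by $e$ is not in $W[s]$, so no normal measure captures it in $W'$. Thus $\LCP(\kappa,\nu)$ fails there.

Next let $x\subseteq\theta$ be in $W'$, where $\kappa\leq\theta<\nu$. By (b) it has an $\Add(\omega,1)$-name in $W$, which is coded by a subset of $\theta$. If a normal measure $U\in W$ captures this name, then the measure it generates captures $x$ in $W[s]$, since the new ultrapower is $\Ult(W,U)[s]$. By the lemma it also captures $x$ in $W'$. Hence $\lcp(\kappa)=\nu$ in $W'$, and one normal measure still captures all bounded subsets of $\mu$.

Finally, $2^\kappa=\lambda<2^\mu$ still holds in $W'$, so $\cp(\kappa)=\mu$. By (b) and the L\'evy--Solovay theorem, there are no measurable cardinals below $\kappa$. So $W'$ is the required extension.
\end{proof}

We have not treated singular values of $\cp(\kappa)$, or singular values of $\lcp(\kappa)$ below $2^\kappa$. Both of our ways of stopping a capturing property rely on Cohen forcing at a regular cardinal.

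\begin{question}
Can the least measurable cardinal $\kappa$ have $\cp(\kappa)$ singular? Can $\lcp(\kappa)$ be singular and less than $2^\kappa$?
\end{question}

The question from~\cite{HH} of whether $\theta$-supercompactness implies $\LCP(\kappa,\theta)$ when $\kappa<\theta<2^\kappa$ is also not settled by our results.

\end{document}
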